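\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Hk{{\mathcal H}}
\def\Lk{{\mathcal L}}
\def\Uk{{\mathcal U}}
\def\eps{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Rectifiability of Sets with Cube Density One in Three-Space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study sets of finite two-dimensional Hausdorff measure in $\R^3$ with the supremum norm. We prove that such a set is rectifiable if and only if its density equals one almost everywhere. This solves the density problem for surfaces in $\ell_\infty^3$.
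\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a subset of a metric space with finite $m$-dimensional Hausdorff measure $\Hk^m$, which we define using the sums $\sum_i(\diam E_i)^m$. If $E$ is rectifiable, that is, covered up to a null set by countably many Lipschitz images of subsets of $\R^m$, then a theorem of Kirchheim \cite{Ki} gives
$$
\lim_{r\to0}\frac{\Hk^m(E\cap B(x,r))}{(2r)^m}=1\quad\mbox{for $\Hk^m$-a.e. }x\in E.
$$
The \emph{density problem} asks for the converse. In Euclidean space it was solved by Besicovitch \cite{Be} for $m=1$ in the plane, by Marstrand \cite{Mar} for $m=2$ in $\R^3$, and by Mattila \cite{Mat1} in general. Preiss \cite{P} extended the result to arbitrary measures with positive and finite density. For $m=1$ the converse holds in every metric space \cite{PT}.

For $m\ge2$ the model case is that of surfaces in $\ell_\infty^3$, the space $\R^3$ with the norm $\|q\|=\max_j|q_j|$. One reason is that every separable metric space embeds isometrically in $\ell_\infty$. Our main result settles this case. We write $Q(x,r)$ for the closed cube with center $x$ and side $2r$.

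\begin{theorem}\label{ThMain}
Let $E\subset\ell_\infty^3$ be $\Hk^2$-measurable with $\Hk^2(E)<\infty$. Then $E$ is rectifiable if and only if
\begin{equation}\label{EqDensity}
\lim_{r\to0}\frac{\Hk^2(E\cap Q(x,r))}{4r^2}=1\quad\mbox{for $\Hk^2$-a.e. }x\in E.
\end{equation}
\end{theorem}

The closest earlier work is due to Lorent. He proved in \cite{L1} that locally $2$-uniform measures in $\ell_\infty^3$ are rectifiable. There the density ratio is assumed to be exactly constant at small scales. For polytope norms and dimensions $s\le2$, he showed that the existence of a density forces $s$ to be an integer and yields a weak tangent at almost every point \cite{L2,L3}. This is flatness along some sequence of scales, which is weaker than rectifiability.

Wilson \cite{W} extended Mattila's theorem to strictly convex finite-dimensional spaces, and Del Nin and Merlo \cite{DM} proved integrality of the dimension for all norms in the plane. For a strictly convex norm, a blow-up of a set of density one is symmetric about each of its points, and hence flat. For cubes this fails: every $1$-Lipschitz graph over a coordinate plane has density ratio one at all of its points and at all scales. Bate \cite{Ba1} proved that tangents which are uniformly bi-Lipschitz to $\R^m$ suffice for rectifiability, and we use his theorem in one half of our argument. We stress that our proof uses the upper bound on uncentered cubes which Hausdorff measure satisfies. It does not give the analogue of Preiss's theorem for arbitrary measures.

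Here is the idea of the proof. In a blow-up of $E$, the cubes centered on the support have the largest possible mass. Varying the center once shows that opposite faces of a cube carry balanced masses. This produces a divergence-free matrix field, as for stationary varifolds \cite{Al,DDG}. A plane through the center of a cube cuts it in a parallelogram or in a hexagon. If only parallelograms occur as tangents, a monotonicity formula and a continuation argument show that the blow-up is isometric to $\ell_\infty^2$. Near a plane with hexagonal section, varying the center twice shows that the blow-up is a Lipschitz graph, and a stopping time argument transfers this information to $E$.

Section~\ref{SecExtremal} introduces the class of measures which contains the blow-ups. Sections~\ref{SecCharts} and~\ref{SecStress} treat the parallelogram case, and Section~\ref{SecHex} treats the hexagonal case. Theorem~\ref{ThMain} is proved in Section~\ref{SecProof}. We close with two examples and some questions in Section~\ref{SecExamples}.

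\section{Extremal Measures}\label{SecExtremal}

In this section we set up the notation and prove three elementary lemmas.

\subsection{Definitions}

Both $\R^2$ and $\R^3$ carry the supremum norm. Closed balls (squares or cubes) are denoted by $Q(x,r)$ and open ones by $U(x,r)$. We write $\Lk^2$ for Lebesgue measure in the plane, and $\nu_{x,r}(B)=r^{-2}\nu(x+rB)$ for the rescalings of a measure $\nu$. Measures converge in the weak sense, against compactly supported continuous functions.

\begin{definition}\label{DefExtremal}
A non-zero Radon measure $\nu$ on $\R^3$ is \emph{extremal} if $\nu(Q(x,r))\le4r^2$ for all $x\in\R^3$ and $r>0$, with equality whenever $x\in\supp\nu$.
\end{definition}

Throughout the paper $\nu$ is an extremal measure and $M=\supp\nu$. Lipschitz curves and boundaries of cubes centered in $M$ are $\nu$-null. Rescalings and symmetries of the cube preserve extremality. A sequence of extremal measures whose supports contain $0$ has a subsequence converging to an extremal measure, and the supports then converge locally in the Hausdorff sense.

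We will use the closed cones
$$
C_j^\pm(x)=\{q:\ \pm(q_j-x_j)=\|q-x\|\},\qquad j=1,2,3.
$$
For a plane $T$ through the origin, let $\nu_T$ be the area measure on $T$ normalized by $\nu_T(Q(0,1))=4$. We call $T$ the \emph{tangent plane} of $\nu$ at $x$ if $\nu_{x,r}\to\nu_T$ as $r\to0$.

\begin{definition}
(1) A plane through the origin has \emph{square type} if it is given by $q_k=\alpha q_i+\alpha'q_j$ with $|\alpha|+|\alpha'|\le1$ and $\{i,j,k\}=\{1,2,3\}$. We then say that $k$ is a \emph{vertical index}.

(2) All other planes through the origin are \emph{hexagonal}. Their normals $n$ satisfy $|n_k|<|n_i|+|n_j|$ for every $k$.

(3) The affine planes $q_i\pm q_j=\mathrm{const}$, $i\ne j$, are called \emph{diagonal}. We say that $\nu$ has \emph{no diagonal part} in an open set $O$ if $\nu(\Pi\cap O)=0$ for every diagonal plane $\Pi$.
\end{definition}

For a hexagonal plane $T$, the numbers $\sigma_j=\nu_T(C_j^+(0)\cap Q(0,1))$ satisfy
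\begin{equation}\label{EqSigma}
\sigma_1+\sigma_2+\sigma_3=2,\qquad 0<\sigma_j<1.
\end{equation}
Indeed, $4\sigma_j$ is the measure of the parallelogram spanned by two opposite sides of the hexagon $T\cap Q(0,1)$.

\subsection{First Properties}

\begin{lemma}\label{LemBalance}
For all $x\in M$, $r>0$ and $j$,
$$
\nu\big(\Int C_j^\pm(x)\cap Q(x,r)\big)\le\nu\big(C_j^\mp(x)\cap Q(x,r)\big).
$$
\end{lemma}

\begin{proof}
The function $y\mapsto\int(r-\|q-y\|)_+\,d\nu(q)=\int_0^r\nu(Q(y,s))\,ds$ is maximal at $x$. The right derivative of $t\mapsto\|q-x\mp te_j\|$ at $0$ equals $-1$ on $\Int C_j^\pm(x)$, equals $1$ on $C_j^\mp(x)$, and vanishes elsewhere. Differentiate under the integral.
\end{proof}

\begin{lemma}\label{LemIsom}
Let $G\subset M$ be relatively open and let $\pi:G\to\R^2$ be $1$-Lipschitz with $\pi_*(\nu|_G)\le\Lk^2$. If $x\in M$ and $M\cap Q(x,3r)\subset G$, then $\pi$ maps $M\cap U(x,r)$ isometrically onto $U(\pi x,r)$ and carries $\nu$ to $\Lk^2$ there.
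\end{lemma}

\begin{proof}
Let $y\in M\cap U(x,r)$ and $s\le2r$. The compact set $\pi(M\cap Q(y,s))$ lies in $Q(\pi y,s)$ and has area at least $4s^2$, so it is the whole square. Moreover, $Q(y,s)$ carries all the mass of $\pi^{-1}Q(\pi y,s)$. Hence no point of $G\setminus Q(y,s)$ is mapped into $U(\pi y,s)$. The assertions follow.
\end{proof}

Note that $\pi_*(\nu|_G)\le\Lk^2$ is automatic when $\pi$ is an isometry on a Borel set $G$, because the preimage of a square then lies in a cube of the same side.

\begin{lemma}\label{LemFlat}
If $\Pi$ is a diagonal plane, $O$ is open and $\nu(\Pi\cap O)>0$, then $M$ coincides with $\Pi$ near some point of $\Pi\cap O$.
\end{lemma}

\begin{proof}
We may assume that $\Pi=\{q_1=q_3\}$ and that $0\in\Pi\cap O$ is a $\nu$-density point of $\Pi$. The map $q\mapsto(q_1,q_2)$ is an isometry on $\Pi$, so $\nu|_\Pi\le\nu_\Pi$. Thus $|\nu-\nu_\Pi|(Q(0,2r))=o(r^2)$.

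Suppose that $y\in M$, $\|y\|\le r/100$ and $y_3>y_1$. The cone $C_3^+(y)$ misses $\Pi$, whereas $\nu_\Pi(\Int C_3^-(y)\cap Q(y,r))\ge r^2/2$. For small $r$ this contradicts Lemma~\ref{LemBalance}. The case $y_3<y_1$ is symmetric. So $M\subset\Pi$ near $0$, and Lemma~\ref{LemIsom} finishes the proof.
\end{proof}

\section{Extension of Charts}\label{SecCharts}

In this section we give two local conditions under which all of $M$ is isometric to $\ell_\infty^2$. The method is to exhaust the mass of a cube by known pieces. Arguments of this kind appear in \cite{L1} and, in dimension one, in \cite{Ba2}.

\subsection{The Extension Lemma}

Assume that $0\in M$.

\begin{definition}
A \emph{chart of radius $R$} is a locally isometric bijection $\iota$ from $U(0,R)\subset\R^2$ onto $M\cap U(0,R)$ which carries $\Lk^2$ to $\nu$ and satisfies $\iota(0)=0$.
\end{definition}

A chart is $1$-Lipschitz, and we extend it by continuity to the closed square $S=Q(0,R)$. If $Q(p,r)\subset U(0,R)$, then $\iota(Q(p,r))$ is a compact subset of full measure in $M\cap Q(\iota p,r)$, so it contains $M\cap U(\iota p,r)$. Injectivity now gives
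\begin{equation}\label{EqExact}
\|\iota p-\iota p'\|=\|p-p'\|\quad\mbox{if }\ \|p\|+\|p-p'\|<R.
\end{equation}
In particular, a chart of infinite radius is an isometry of $\ell_\infty^2$ onto $M$. An increasing union of charts is a chart.

\begin{lemma}\label{LemExt}
Let $\iota$ be a chart of radius $R<\infty$. Suppose that for every $p_0\in\partial S$ there are a neighborhood $G$ of $\iota p_0$ in $M$ and a $1$-Lipschitz map $\pi:G\to\R^2$ such that
\begin{itemize}
\item[(a)] $\pi(\iota p)=p$ whenever $p\in S$ and $\iota p\in G$;
\item[(b)] $\|q-\iota p\|\le\|\pi q-p\|$ for all $q\in G$ and all $p$ in a neighborhood of $0$.
\end{itemize}
Then $\iota$ extends to a chart of larger radius, and each new point $p$ satisfies $\pi(\iota p)=p$ for one of these maps $\pi$.
\end{lemma}

\begin{proof}
By compactness, we can keep finitely many pairs $(G,\pi)$ and choose $t<R/100$ with two properties: (b) holds for $\|p\|\le10t$, and each set $M\cap Q(\iota p_0,100t)$, $p_0\in\partial S$, lies in one of the $G$.

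(1) Let $S'=Q(p,r)\subset Q(0,R+t)$ with $\|p\|\le10t$ and $r>R/2$. A \emph{ring} of $S'$ is a family of disjoint open squares lining $\partial S'$ from inside: one square with side in $[4t,20t]$ in each corner, and rows of adjacent squares with sides in $[2t,4t]$ joining them. The centers of these squares lie in $S$, and the squares cover almost all of $S'\setminus S$. Discard those contained in $S$. For a remaining square $B=U(c,s)$ put
$$
B^*=M\cap U(\iota c,s)\setminus\iota(S).
$$
By (a), the points of $\iota(S)$ in $U(\iota c,s)$ come from $B$. Hence $\nu(B^*)\ge\Lk^2(B\setminus S)$. The sets $B^*$ are disjoint, because if two of them meet, a single map $\pi$ sends them into the corresponding squares. They lie in $Q(\iota p,r)$, and so does $\iota(S\cap S')$. The lower bounds add up to $4r^2$. Therefore $\nu(B^*)=\Lk^2(B\setminus S)$, and the sets $B^*$ cover $\nu$-almost all of $Q(\iota p,r)\setminus\iota(S)$.

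(2) Fix $p_0\in\partial S$ and a map $\pi$ defined on $M\cap Q(\iota p_0,100t)$. Put $G'=M\cap U(\iota p_0,50t)$ and
$$
\lambda=\pi_*\big(\nu|_{G'\setminus\iota(S)}\big)-\Lk^2|_{\R^2\setminus S}.
$$
By (b) with $p=0$, the measure $\lambda$ vanishes on subsets of $S$. Let $B\subset U(p_0,50t)$ belong to a ring of $S'$. If $q\in G'\setminus\iota(S)$ and $\pi q\in B$, then $q\in Q(\iota p,r)$ by (b). Almost every such $q$ lies in some set $B_1^*$ of the same ring. Then $\pi q\in B_1$, so $B_1=B$. Thus
\begin{equation}\label{EqRing}
\pi q\in B\iff q\in B^*\qquad\mbox{for a.e. }q\in G'\setminus\iota(S),
\end{equation}
and $\lambda(B)=0$.

Take first $S'=Q(0,v)$ with $R<v\le R+t$. We get $\lambda((R,v)\times I)=0$ for every open interval $I\subset(-R+6t,R-6t)$ with length in $[2t,4t]$, as long as this rectangle is within $40t$ of $p_0$. By taking differences, $\lambda$ vanishes on the corresponding part of the strip along the right side of $S$. The same holds for the other sides. If $p_0$ is within $8t$ of a corner, say $(R,R)$, take $S'$ of radius $R-4t$ with its upper right vertex anywhere in $[R-7t,R+t]^2$, and use a corner square of side $20t$. This shows that the distribution function of $\lambda$ on $(R-7t,R+t)^2$ is zero. In all cases, $\pi_*(\nu|_{G'})=\Lk^2$ on $U(p_0,t)$.

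(3) By Lemma~\ref{LemIsom}, $\pi$ is a measure-preserving isometry of $M\cap U(\iota p_0,t/4)$ onto $U(p_0,t/4)$. The maps obtained for different $p_0$ agree on overlaps. On $\iota(S)$ this is (a). Elsewhere it follows from (\ref{EqRing}) and continuity, since countably many of the squares used in (2) separate points. Their inverses, restricted to the squares $U(p_0,t/20)$, therefore define an injective extension of $\iota$ to $U(0,R+t/20)$. It is locally isometric and measure-preserving. It maps each $Q(0,r)$ onto a compact set of full measure in $M\cap Q(0,r)$, so it is a chart.
\end{proof}

Define the closed sets
$$
N_k=\big\{x\in M:\ \|q-x\|=\max_{i\ne k}|q_i-x_i|\ \mbox{ for all }q\in M\big\}.
$$

\begin{corollary}\label{CorN}
If some $N_k$ has non-empty interior in $M$, then $M$ is isometric to $\ell_\infty^2$.
\end{corollary}

\begin{proof}
Let $0$ be an interior point of $N_3$, and let $\pi q=(q_1,q_2)$. This map is isometric on $N_3$, so Lemma~\ref{LemIsom} gives a chart with $\pi\circ\iota=\mathrm{id}$. Every such chart satisfies (a) and (b). A maximal one therefore has infinite radius.
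\end{proof}

\subsection{Diagonal Planes}

On the plane $q_1=q_3$, either $q_1$ or $q_3$ can serve as a coordinate, and we cannot tell in advance which of them will continue to do so. We allow both.

\begin{proposition}\label{PropDiag}
If $\nu$ gives positive mass to a diagonal plane, then $M$ is isometric to $\ell_\infty^2$.
\end{proposition}

\begin{proof}
By Lemma~\ref{LemFlat}, we may assume that $M=\{q_1=q_3\}$ near $0$. Take a chart which is maximal among those of the form
\begin{equation}\label{EqForm}
\iota(a,b)=\big(a+f(a,b),\ b,\ a+g(a,b)\big),\qquad fg\equiv0,
\end{equation}
with $f=g=0$ near $0$. Suppose that its radius $R$ is finite.

Write $(a,b)\preceq(a',b')$ if $a'-a\ge|b'-b|$. Since $\iota$ is $1$-Lipschitz, $f$ and $g$ are non-increasing for this order on $S$. Along an increasing segment parametrized by $a$, the derivatives of $f$ and $g$ lie in $[-2,0]$, and almost everywhere one of them is zero. Hence $q_1+q_3=2a+f+g$ is non-decreasing. Also, by (\ref{EqForm}),
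\begin{equation}\label{EqFlatCenter}
\|\iota p'-\iota p\|=\|p'-p\|\quad\mbox{for all }p'\in S,\ \mbox{ if }f(p)=g(p)=0.
\end{equation}

(1) \emph{Let $p_0$ be an interior point of a horizontal side of $S$. Then $f$ or $g$ vanishes identically near $p_0$.}

Suppose not. Then $f(p_0)=g(p_0)=0$. For this step only, translate and reflect so that $p_0=0$, $\iota p_0=0$, and $S=\{b\le0\}$ near $p_0$. Near $0$, every point of $M$ with $q_2<0$ belongs to $\iota(S)$, and the plane $q_2=0$ is null.

Any two points near $p_0$ have common upper and lower bounds in $S$. As $fg\equiv0$, the functions $f$ and $g$ cannot take non-zero values of the same sign there. Interchanging $q_1$ and $q_3$ if necessary, we have $f\le0\le g$ near $p_0$. By monotonicity, near $p_0$ in $S$,
\begin{equation}\label{EqSectors}
f<0\ \mbox{ if }a>|b|,\qquad g>0\ \mbox{ if }a<-|b|.
\end{equation}
In both sectors $q_3>q_1$.

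Next, $f=g=0$ near $p_0$ in the wedge $\Delta=\{b<-|a|\}$. Indeed, suppose that $f(p)<0$ for $p=(a,b)\in\Delta$. Let $s=(|b|-a)/2$ and $p'=(-s-\eps,-s)$ with $\eps>0$ small. Then $g(p')>0$, $p'\preceq p$, and $h:=\|p-p'\|=a+s+\eps<|b|$. The vector $\iota p-\iota p'$ has second coordinate of modulus $h-\eps$. Its other coordinates are $h+f(p)$ and $h-g(p')$, and their sum is non-negative. So its norm is less than $h$, contrary to (\ref{EqExact}). The argument for $g$ is symmetric.

Fix a small $\rho>0$. For $0<v<u<\rho$, the square $[-u,\rho]\times[v-\rho-u,v]$ is centered in $\Delta$. Consider the cube of the same side centered at the image of its center, and subtract the part in $\{q_2<0\}$, which is known by (\ref{EqFlatCenter}). We get
$$
\nu\{-u\le q_1,q_3\le\rho,\ \ 0<q_2\le v\}=v(\rho+u).
$$
Hence the map $\Phi(q)=(-\min(q_1,q_3),\,q_2)$ carries the restriction of $\nu$ to
$$
Z=\{0<q_2<-\min(q_1,q_3)<\rho,\ \ \max(q_1,q_3)\le\rho\}
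$$
to $\Lk^2$ on the triangle $0<v<u<\rho$. In particular, $\nu(Z)=\rho^2/2$.

Apply Lemma~\ref{LemBalance} with radius $\rho$ at $x=\iota(0,-\eps)=(0,-\eps,0)$. The cone $\Int C_3^+(x)$ contains $\iota(a,b)$ whenever $b<0$ and $\max(|b|,|b+\eps|)<a<\rho$, because there $q_3=a>q_1$ and $q_1+q_3>0$. This gives mass $\rho^2/2-O(\eps)$. On $C_3^-(x)$ we have $q_3\le q_1$. By (\ref{EqFlatCenter}) and (\ref{EqSectors}), the part of $C_3^-(x)\cap U(x,\rho)$ with $q_2<0$ comes from the strip $a-\eps\le b\le a$, so it has mass $O(\eps)$. The part with $q_2>0$ lies in $Z\cap C_3^-(0)$. Letting $\eps\to0$, we see that almost all of $Z$ lies in $C_3^-(0)$.

Consequently there is $y\in M\cap C_3^-(0)$ with $\Phi(y)=(\rho/2,0)$. It is not in $\iota(S)$: by (\ref{EqFlatCenter}) it would equal $\iota(\pm\rho/2,0)$, where $q_3>q_1$. So for small $s$, almost all of $Q(y,s)$ lies in $Z$. Its image under $\Phi$ lies in a rectangle of area $2s^2$, whereas $\nu(Q(y,s))=4s^2$. This contradiction proves the claim.

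(2) We return to the original coordinates. Along a segment from $0$ to $\partial S$, the functions $q_1$ and $q_3$ are $1$-Lipschitz and initially equal to $a$. Hence $|q_1|,|q_3|<R$ on the open horizontal sides, and $q_1,q_3>-R$ on the closed right side. Near the closed right side $f,g\le0$ by monotonicity, so $a=\max(q_1,q_3)$ there. The left side is symmetric.

It follows that two points of $S$ with the same image must lie on the same open horizontal side. Between them $q_1+q_3$ is constant, so $f$ and $g$ do not both vanish on any subinterval. By (1) and connectedness, one of them vanishes on the whole segment, and the points coincide. Thus $\iota$ is injective on $S$.

(3) Near the image of the right side put $\pi q=(\max(q_1,q_3),q_2)$, and near that of the left side put $\pi q=(\min(q_1,q_3),q_2)$. Near the image of any other boundary point put $\pi q=(q_1,q_2)$ or $(q_3,q_2)$, according to (1). On small neighborhoods, (a) holds by injectivity, and (b) holds by the strict inequalities in (2). Lemma~\ref{LemExt} gives a larger chart of the form (\ref{EqForm}), a contradiction.
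\end{proof}

\section{The Stress Field}\label{SecStress}

In this section we assume that $\nu$ has no diagonal part in an open set $O$, except in Theorem~\ref{ThDichotomy}.

\subsection{Construction}

Let $\ell(z)\in\{\pm e_1,\pm e_2,\pm e_3\}$ be the gradient of the norm, defined off the diagonal planes through $0$. If $x\in M$ and $Q(x,\rho)\subset O$, then Lemma~\ref{LemBalance} becomes the equality
\begin{equation}\label{EqBalance}
\int_{Q(x,\rho)}\ell(q-x)\,d\nu(q)=0.
\end{equation}
For such $x$ define the matrix
$$
A_\rho(x)=\frac{3}{4\rho^3}\int_{Q(x,\rho)}(q-x)\,\ell(q-x)^t\,d\nu(q).
$$
It has trace $2$, and its entries satisfy $|A_{ij}|\le A_{jj}$. Let $A$ be a weak-$*$ limit of $A_\rho$ in $L^\infty(\nu|_O)$ along a sequence $\rho\to0$. It has the same two properties. The blow-up argument in part (ii) below is the one used for varifolds in \cite{DDG}.

\begin{lemma}\label{LemStress}
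{\rm (i)} For every $v\in\R^3$, the vector measure $(Av)\nu$ is divergence-free in $O$.

{\rm (ii)} At a.e.\ $x\in O$ there is a tangent plane $T$, and $A(x)$ is a linear projection onto $T$ of the form described in {\rm (iii)} and {\rm (iv)}.

{\rm (iii)} If $T$ has square type, is not diagonal, and has vertical index $k$, then $Ae_k=0$. If $T$ is hexagonal with a positive normal, then the kernel of $A$ is spanned by a positive vector.

{\rm (iv)} If $T=\{q_1=q_3\}$, then
$$
Az=\big(\tau z_1+(1-\tau)z_3\big)(e_1+e_3)+\big(z_2+\beta(z_1-z_3)\big)e_2,
$$
where $0\le\tau\le1$ and $|\beta|\le\min(\tau,1-\tau,1/4)$. The other diagonal planes are obtained by symmetry.
\end{lemma}

\begin{proof}
(i) Let $h\in C_c^2(O)$. Since $\ell$ is odd, (\ref{EqBalance}) gives
$$
\iint_{\|q-x\|\le\rho}\big(h(q)-h(x)\big)\,\ell(q-x)\,d\nu(q)\,d\nu(x)=0
$$
for small $\rho$. By Taylor's formula, $\int\nabla h\cdot A_\rho v\,d\nu=O(\rho)$.

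(ii)--(iv) For each $k$ we have
$$
2-\sum_j|(A_\rho)_{kj}(x)|\ge\frac{3}{4\rho^3}\int_{Q(x,\rho)}\big(\|q-x\|-|q_k-x_k|\big)\,d\nu(q).
$$
A cube $Q(y,\rho/4)$ with $y\in M$ contains at least $N^2/16$ points of $M$ which are $\rho/N$-separated. The $k$-th coordinates of two of them differ by $O(\rho/N^2)$. Fix a large $N$ and take $x,q$ within $\rho/(10N)$ of these two points. This shows that the average of the right-hand side over $Q(y,\rho/2)$ is at least an absolute constant. Hence $\sum_j|A_{kj}|<2$ a.e. A matrix of rank one and trace $2$ has a row with absolute sum at least $2$, so $A$ has rank at least two a.e.

Let $x$ be a Lebesgue point of $A$ with this property. By (i), any limit $\nu'$ of the measures $\nu_{x,r}$ as $r\to0$ is invariant under translations by the range $T$ of $A(x)$. As $\nu'$ is extremal, $T$ is a plane. The identity $\nu'(Q(0,r))=4r^2$ gives $\nu'\ge\nu_T$ when $r\to0$, and then $\nu'=\nu_T$.

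If $T$ is not diagonal, then $A_\rho(x)\to A_T:=\frac34\int_{Q(0,1)}z\,\ell(z)^t\,d\nu_T$. For $v\in T$, integration by parts gives $A_Tv=\frac34\,v\int(1-\|z\|)_+\,d\nu_T=v$. If $k$ is vertical, the cones $C_k^\pm(0)$ are $\nu_T$-null, so $A_Te_k=0$. If $T$ is hexagonal with normal $n$, then $A_T=I-un^t$ for some $u$, and $u_jn_j=1-\sigma_j>0$ by (\ref{EqSigma}).

If $T=\{(a,b,a)\}$, the second column of $A_\rho(x)$ tends to $e_2$ and the sum of the other two tends to $e_1+e_3$. Every limit point of the first column has the form
\begin{equation}\label{EqColumn}
\frac34\int_{|b|<|a|<1}\chi(a,b)\,\mathrm{sign}(a)\,(a,b,a)\,da\,db,\qquad0\le\chi\le1.
\end{equation}
This is a vector $(\tau,\beta,\tau)$ satisfying the bounds in (iv). These bounds define a compact convex set of matrices, so they pass to the weak-$*$ limit.
\end{proof}

\subsection{Tangent Planes of Square Type}

A diagonal plane can be tangent on a set of positive measure even though no diagonal plane has positive mass. The projection in (iv) has norm one only if $\beta=0$, so we need the following lemma.

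\begin{lemma}\label{LemBeta}
Suppose that $O=\R^3$ and almost all tangent planes have square type. Then $\beta=0$ a.e.\ in Lemma~\ref{LemStress}{\rm (iv)}.
\end{lemma}

\begin{proof}
(1) Put $\zeta(q)=q_3-q_1$ and $Y_\pm=A(e_3-e_1\pm e_2)$. We claim that $\zeta(Y_\pm)\ge0$ a.e.\ on $M$, that is,
$$
|\zeta(Ae_2)|\le\zeta(Ae_3)-\zeta(Ae_1).
$$
We always have $\zeta(Ae_3)\ge0\ge\zeta(Ae_1)$. The left-hand side is zero for the planes $q_1=\pm q_3$ and for non-diagonal planes with vertical index $2$. For a non-diagonal plane $q_3=\alpha q_1+\alpha'q_2$ the claim reads $|\alpha'|\le1-\alpha$. For $q_1=\pm q_2$ it follows from $Ae_3=e_3$ and $A(e_1\pm e_2)=e_1\pm e_2$. The remaining cases are obtained by interchanging $q_1$ and $q_3$.

Multiplying $Y_\pm\nu$ by smooth increasing functions of $\zeta$ and passing to the limit, we obtain
\begin{equation}\label{EqMonotone}
\mathrm{div}\big(\mathbf 1_{\{\zeta>c\}}Y_\pm\,\nu\big)\ge0\quad\mbox{for every }c\in\R.
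\end{equation}

(2) Let $x$ be a Lebesgue point of $A$ at which (iv) holds, and use coordinates $(a,b)$ on $T=\{(a,b,a)\}$. Take any sequence $\rho\to0$ along which $(\mathbf 1_{\{\zeta>\zeta(x)\}}\nu)_{x,\rho}$ converges. The limit is $\theta\nu_T$ with $0\le\theta\le1$. In (\ref{EqColumn}) we then have $\chi=1-\theta$ on $D^+=\{a>|b|\}$ and $\chi=\theta$ on $D^-=-D^+$. It suffices to show that $\theta$ is independent of $b$ on $D=D^+\cup D^-$, for then $(A_\rho)_{21}(x)\to0$.

By (\ref{EqMonotone}), $\theta$ is non-decreasing in the directions $Y_\pm(x)=(1-2\tau,\,\pm1-2\beta)$. If $\tau=1/2$, these are opposite vertical directions, and we are done. By symmetry we may assume that $\tau<1/2$. Since $|\beta|\le\tau$, the cone spanned by $Y_\pm(x)$ contains $D^+$. So $\theta$ is non-decreasing for $\preceq$.

(3) For any $y\in M$, the set $\{\zeta>\zeta(y)\}$ meets the union of the four cones $C_1^\pm(y)$, $C_3^\pm(y)$ in $C_3^+(y)\cup C_1^-(y)$, up to a null set. By (\ref{EqBalance}), this is half of their mass in every cube centered at $y$. Taking $y=x$ and $D_r=D\cap Q(0,r)$, we get $\int_{D_r}\theta=\Lk^2(D_r)/2$.

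Suppose that $p\in D^+$ has no neighborhood on which $\theta=1$ a.e. Then $p$ is a limit of rescaled points $y\in M$ with $\zeta(y)\le\zeta(x)$. Hence $\int_{p+D_r}\theta\le\Lk^2(D_r)/2$ for all $r$. By monotonicity, $\theta(p'+p)=\theta(p')$ for a.e.\ $p'\in D$, so $\theta$ is constant on the order interval between $p'$ and $p'+p$. The interiors of these intervals cover $D$. Thus $\theta$ is constant on each of $D^\pm$. The same conclusion holds if $\theta$ is not a.e.\ zero on $D^-$. In the remaining case, $\theta=1$ on $D^+$ and $\theta=0$ on $D^-$.
\end{proof}

\begin{theorem}\label{ThDichotomy}
Let $\nu$ be any extremal measure. Then either $\nu$ has a hexagonal tangent plane at some point, or its support is isometric to $\ell_\infty^2$.
\end{theorem}

\begin{proof}
Suppose that there is no hexagonal tangent plane. By Proposition~\ref{PropDiag}, we may assume that $\nu$ has no diagonal part in $\R^3$. By Lemmas~\ref{LemStress} and~\ref{LemBeta}, for a.e.\ $q$ the matrix $A(q)$ is a convex combination of the projections $P_k$ onto the tangent plane along $e_k$, where $k$ runs over the vertical indices. These satisfy $\|P_kz\|=\max_{i\ne k}|z_i|$.

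We now repeat the proof of the monotonicity formula \cite{Al} with cubes in place of balls. Fix $x\in M$ and write $z=q-x$. The functions $z_j(r-\|z\|)_+$ are Lipschitz, and smooth off a closed null set, so they can be tested against $(Ae_j)\nu$. Summing over $j$ gives
$$
\int_{Q(x,r)}\ell(z)\cdot A(q)z\,d\nu=\int_{Q(x,r)}2(r-\|z\|)\,d\nu=\frac{8r^3}{3}=\int_{Q(x,r)}\|z\|\,d\nu.
$$
Since $\|A(q)z\|\le\|z\|$, we get $\|A(q)(q-x)\|=\|q-x\|$ for a.e.\ $q$. Letting $x$ range over a countable dense subset of $M$, we see that almost every $q$ lies in some $N_k$. These sets are closed, so they cover $M$, and one of them has non-empty interior. Apply Corollary~\ref{CorN}.
\end{proof}

\section{Hexagonal Planes}\label{SecHex}

In this section we fix a hexagonal plane $V$ with positive normal $n$ and study extremal measures close to $\nu_V$. We start by choosing a projection onto $V$. The next lemma is an explicit and strict form, for the cube, of Busemann's theorem \cite{Bu} on the convexity of area in codimension one.

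\begin{lemma}\label{LemCalib}
There is a positive vector $d$ such that the projection $P$ onto $V$ along $d$ has the following property. For every plane $T$ with a non-negative normal, $P_*\nu_T=\Theta(T)\nu_V$, where $\Theta$ is continuous and $\Theta(T)>1$ for $T\ne V$.
\end{lemma}

\begin{proof}
Normalize the normal $m\ge0$ of $T$ so that $4m_j$ is the area of the projection of $T\cap Q(0,1)$ to the coordinate plane $q_j=0$. Normalize $n$ in the same way. Then $\Theta(T)=(n\cdot d)/(m\cdot d)$.

If $T$ is hexagonal, the projection along $e_3$ is a square with two corners removed, so
$$
4m_3=4-(m_1+m_2-m_3)^2/(m_1m_2).
$$
By the laws of cosines and sines, the acute triangle with sides $\sqrt{m_j}$ has circumdiameter one. If $T$ has square type, then $m_k=1\ge m_i+m_j$ for some $k$. In both cases there are points $z_1,z_2,z_3$ on the Euclidean circle $|z|=1/2$ with $m_k\le|z_i-z_j|^2$ for all $\{i,j,k\}=\{1,2,3\}$.

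Let $t_1,t_2,t_3>0$ be the barycentric coordinates of the circumcenter of the triangle associated with $V$, and put $d_k=t_it_j$. Then
$$
m\cdot d\le\sum_{i<j}t_it_j|z_i-z_j|^2=\frac14-\Big|\sum_jt_jz_j\Big|^2\le\frac14=n\cdot d.
$$
Equality forces $\sum t_jz_j=0$. This determines the distances $|z_i-z_j|$, so $m=n$.
\end{proof}

Write $x<x'$ if $x_j<x_j'$ for all $j$. A set containing no such pair is an \emph{antichain}. Since $d$ is positive, there is $c_0>0$ such that
\begin{equation}\label{EqBilip}
\|Px-Px'\|\ge c_0\|x-x'\|\quad\mbox{for all points $x,x'$ of an antichain.}
\end{equation}

\begin{proposition}\label{PropHex}
There is $\delta>0$ such that the following holds for every extremal $\nu$ sufficiently close to $\nu_V$ with $0\in M$. The set $M\cap U(0,\delta)$ is an antichain, and its image under $P$ contains $B=V\cap U(0,c_0\delta/2)$. Moreover, $\nu$ has no diagonal part in $U(0,\delta)$.
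\end{proposition}

\begin{proof}
Take a smooth $\psi\ge0$ which is positive exactly on $(1,2)$ and has integral one. Put $k(s)=\int_s^\infty\psi$ and
$$
W(y)=\int\psi(r)\big(4r^2-\nu(Q(y,r))\big)\,dr=\mathrm{const}-\int k(\|q-y\|)\,d\nu(q).
$$
Then $W\ge0$, and $W=0$ on $M$.

The plane $V$ misses the six edges of $Q(0,1)$ on which two coordinates are both $1$ or both $-1$. Hence, if $\delta$ is small and $\nu$ is close to $\nu_V$, we have:
\begin{itemize}
\item[($*$)] if $\|y\|\le\delta$, $q\in M$ and $1/2\le\|q-y\|\le3$, then $q-y$ does not have two coordinates of the same sign and of modulus greater than $\|q-y\|-10\delta$.
\end{itemize}
The boundaries of the cones are $\nu_V$-null. So we may also assume that for $\|y\|\le\delta$ the integral of $k''(\|q-y\|)$ over $C_j^+(y)\cup C_j^-(y)$, with any part of the boundary removed, is as close as we wish to $4\sigma_j\int sk''(s)\,ds=4\sigma_j$.

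(1) \emph{Antichain.} Suppose that $x<x'$ in $M\cap U(0,\delta)$. Put $v=x'-x$, $y=x+v_1e_1$ and $y'=x'-v_1e_1$. For $r\in[1,2]$, let $\chi_j$ and $\chi_j'$ be the indicators of $\{|q_j-x_j|\le r\}$ and $\{|q_j-x_j'|\le r\}$. Then
\begin{multline*}
\mathbf 1_{Q(x,r)}+\mathbf 1_{Q(x',r)}-\mathbf 1_{Q(y,r)}-\mathbf 1_{Q(y',r)}\\
=(\chi_1'-\chi_1)(\chi_2'-\chi_2)\chi_3+(\chi_1'-\chi_1)(\chi_3'-\chi_3)\chi_2'.
\end{multline*}
The left-hand side has non-negative integral by extremality. Both products on the right are non-positive on $M$ by ($*$). So they vanish a.e., and $W(y)=0$.

It follows that there are no $q\in M$ and $t\in(0,v_1)$ with
$$
|q_1-x_1-t|=\max(|q_2-x_2|,|q_3-x_3|)\in(1,2).
$$
Indeed, by ($*$) exactly two coordinates of $q-x-te_1$ would then be near this common value in modulus, with opposite signs. For a suitable $r$ slightly above or below that value, one of the two products would equal $-1$ near $q$.

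Thus $t\mapsto k(\|q-x-te_1\|)$ is smooth on $(0,v_1)$ for every $q\in M$, and the second derivative of $W(x+te_1)$ is close to $-4\sigma_1$. This function is therefore strictly concave and vanishes at both ends, so its right derivative at $0$ is positive. As $x$ minimizes $W$, the partial derivative $\partial_1W(x)$ does not exist. By dominated convergence, some diagonal plane through $x$ whose equation involves $q_1$ has positive mass. The same is true for $q_2$ and $q_3$. Hence $x$ lies on two non-parallel diagonal planes of positive mass.

There are only countably many such planes, so $x$ belongs to a fixed countable union of lines, which is null. But the set of $x\in M\cap U(0,\delta)$ with $x<x'$ is relatively open in $M$ and non-empty. This is a contradiction.

(2) \emph{No diagonal part.} Otherwise, by Lemma~\ref{LemFlat}, $M$ coincides with a diagonal plane near some $x\in M\cap U(0,\delta)$. By (1), we may assume that this plane is $q_1+q_2=\mathrm{const}$. Then $W(x\pm hv)=W(x\pm he_3)=0$ for small $h>0$, where $v=e_1-e_2$.

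For $z=q-x$ with $q\in M$, put $s=\max(|z_1|,|z_2|)$ and $s'=|z_3|$, and consider
$$
\sum_\pm\big(k(\|z\pm hv\|)-k(\|z\pm he_3\|)\big).
$$
Note that $s=(|z_1-z_2|+|z_1+z_2|)/2$. By ($*$), if $1/2\le\|z\|\le3$ and $s\ge s'-2h$, then the shifts $\pm hv$ change $s$ into $s+h$ and $s-h$. So the sum is $O(h^2)$ uniformly. For instance, when $0\le s-s'<h$ it equals $k(s+h)-k(s)-k(s'+h)+k(s')$. After division by $h^2$ it tends to $k''(\|z\|)\,\mathrm{sign}(s-s')$. Hence the integral of this last function is zero. However, that integral is close to $4(\sigma_1+\sigma_2-\sigma_3)$, which is positive by (\ref{EqSigma}).

(3) \emph{No holes.} By (2), Lemma~\ref{LemStress} applies in $O=U(0,\delta)$. By (1), the tangent planes have non-negative normals $m$, which we now normalize by $\sum m_j=1$. Write $A=I-um^t$ with $m\cdot u=1$. Then
$$
\det(PA|_V)=1-m\cdot Pu=\frac{(m\cdot d)(n\cdot u)}{n\cdot d}.
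$$
This is bounded below by a positive constant. For non-diagonal planes, $u\ge0$ and $\sum u_j\ge1$. For the plane $q_1+q_3=0$ we have $u=2(1-\tau,-\beta,\tau)$ with $|\beta|\le\min(\tau,1-\tau)$, so
$$
n\cdot u\ge\min(2n_1,\ 2n_3,\ n_1+n_3-n_2)>0.
$$
The other two diagonal planes are similar.

By (\ref{EqBilip}), $P_*(\nu|_O)$ has a bounded density $\varphi$, and the part of $M\cap O$ over $B$ lies in $Q(0,\delta/2)$. Let $v_1,v_2$ be an orthonormal basis of $V$. By Lemma~\ref{LemStress}(i), the bounded planar fields $\varphi\,PAv_i$ are divergence-free in $B$. So they are rotated gradients of Lipschitz functions $g_1,g_2$. The bound on the determinant says that $g=(g_1,g_2)$ satisfies $|Dg|^2\le K\det Dg$ a.e.\ for some constant $K$. A Lipschitz map of a planar domain with this property is constant or open \cite[Section~5.5]{AIM}. Our map is not constant because $0\in M$, and it is locally constant off the compact set $P(M\cap Q(0,\delta/2))$. So this set contains $B$.
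\end{proof}

From now on we identify $V$ linearly with $\R^2$ so that $\nu_V$ becomes area, denoted by $|\cdot|$. Squares in $V$ refer to these coordinates.

\begin{corollary}\label{CorHex}
There are an open neighborhood $\Uk$ of $\nu_V$, a number $L\ge2$, an odd integer $N\ge7$ and $\gamma\in(0,1)$ with the following properties. Let $\nu\in\overline\Uk$ be extremal with $0\in M$. Then
\begin{itemize}
\item[(i)] $M\cap U(0,2L)$ is an antichain, and its part $\Gamma$ over $[-3,3]^2$ is a graph over this square contained in $U(0,L/2)$;
\item[(ii)] $P_*(\nu|_\Gamma)(J)\ge|J|$ for every square $J\subset[-3,3]^2$;
\item[(iii)] if $J\subset[-3,3]^2$ is an open unit square with $P_*(\nu|_\Gamma)(J)\le1+\gamma$, and $y\in\Gamma$ lies over its center, then $\nu_{y,1/N}\in\Uk$.
\end{itemize}
\end{corollary}

\begin{proof}
Part (i) is Proposition~\ref{PropHex} after a rescaling. By (\ref{EqBilip}), $\Gamma=\{p+h(p)d\}$, where the Lipschitz constant of $h$ depends only on $V$. By Lemma~\ref{LemStress}(ii), the density of $P_*(\nu|_\Gamma)$ is a.e.\ equal to $\Theta$ of the tangent plane. Lemma~\ref{LemCalib} gives (ii). In (iii) it shows that $\int_J|\nabla h|$ tends to zero with $\gamma$, uniformly in $\nu$, and hence so does the oscillation of $h$ on $J$. Therefore $\nu_{y,1/N}$ is close to $\nu_V$ on a cube of radius comparable to $N$. Choose first $N$ large and then $\gamma$ small.
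\end{proof}

\section{The Density Theorem}\label{SecProof}

In this section we prove Theorem~\ref{ThMain}. Suppose that $E$ satisfies (\ref{EqDensity}), and let $\mu=\Hk^2|_E$. For a.e.\ $x\in E$, the upper limit of $\mu(Q)/(\diam Q)^2$ over small cubes $Q$ containing $x$ is at most one \cite[2.10.18]{F}. By Egorov's theorem, $E$ is exhausted in measure by compact sets $F\subset E$ on which this bound and (\ref{EqDensity}) hold uniformly. Fix such a set $F$.

\begin{lemma}\label{LemBlow}
Let $x_k\in F$ and $r_k\to0$, and suppose that $\mu(Q(x_k,Kr_k)\setminus F)=o(r_k^2)$ for every $K$. Then a subsequence of $\mu_{x_k,r_k}$ converges to an extremal measure, and the sets $(F-x_k)/r_k$ converge to its support.
\end{lemma}

\begin{proof}
The measures are locally uniformly bounded, and replacing $\mu$ by $\mu|_F$ does not change the limit. A cube either misses $F$ or contains a point of $F$, which gives the upper bound in Definition~\ref{DefExtremal}. Every point of the support is a limit of rescaled points of $F$. Uniformity in (\ref{EqDensity}) gives the lower bound at every such limit.
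\end{proof}

The next proof is a stopping time argument in the spirit of \cite{DS}. By Corollary~\ref{CorHex}, the set can drift away from $V$ only by spending area, and there is little area to spend.

\begin{proposition}\label{PropStop}
Suppose that $x_0\in F$ is a $\mu$-density point of $F$ and that $\mu_{x_0,r}\to\nu_V$ along a sequence $r\to0$, where $V$ is hexagonal. Then $F$ has a rectifiable subset of positive measure.
\end{proposition}

\begin{proof}
We may assume that $x_0=0$ and that $V$ has a positive normal. Take $\Uk,L,N,\gamma$ from Corollary~\ref{CorHex}, and put $\eta=\gamma/1000$. We use half-open squares in $V$. The \emph{children} of a square $I$ are its $N^2$ congruent subsquares, and $NI$ is the concentric square which is $N$ times larger. A square $I$ of side $l$ is \emph{flat} if there is a point $x_I\in F$ with $Px_I\in I$ and $\mu_{x_I,l}\in\Uk$.

(1) There are $K,\eps,l_0>0$ with the following property. Let $I$ be flat with side $l\le l_0$, and suppose that
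\begin{equation}\label{EqClean}
\mu(Q(x_I,Kl)\setminus F)\le\eps l^2.
\end{equation}
Put $\omega_I=P_*(\mu|_{Q(x_I,Ll)})$. Then:
\begin{itemize}
\item[(a)] $\omega_I(J)\ge(1-\eta)|J|$ for every child $J$ of $I$;
\item[(b)] every child $J$ with $\omega_I(NJ)\le(1+\gamma)|NJ|$ is flat, with a point $x_J$ such that $\|x_J-x_I\|\le Ll/2$;
\item[(c)] $\|Px-Px'\|\ge\frac{c_0}2\|x-x'\|$ for $x,x'\in F\cap Q(x_I,(L+1)l)$ with $\|x-x'\|\ge l/N$.
\end{itemize}
Indeed, take a sequence of counterexamples with $K\to\infty$ and $\eps,l\to0$. By Lemma~\ref{LemBlow}, we may assume that $\mu_{x_I,l}$ converges to an extremal $\nu\in\overline\Uk$ and that the rescaled squares converge. Corollary~\ref{CorHex}, inequality (\ref{EqBilip}) and lower semicontinuity of mass on open sets then give (a)--(c) for all late terms. In (b), choose $x_J\in F$ so that its rescalings converge to the point of $\Gamma$ over the center of the limit square.

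(2) Let $\Sigma=[0,r)^2\subset V$, where $r$ belongs to the given sequence. Let $Q_0=Q(0,Cr)$, where $C=C(V)$ is chosen so that $Q_0$ contains the $r$-neighborhood of $\Sigma$. Put
$$
\omega=P_*(\mu|_{Q_0}),\qquad\omega'=P_*(\mu|_{Q_0\setminus F}).
$$
Choose $K'\ge N$ so that $P(Q(x,Kl))\subset K'I$ whenever $I$ has side $l$ and $Px\in I$. Divide $\Sigma$ into squares of side $sr$, where $s$ is small and fixed. Pass repeatedly to children, and \emph{stop} at a square $J$ as soon as it is
$$
\mbox{\emph{heavy}: }\ \omega(NJ)>(1+\gamma)|NJ|,\qquad\mbox{or \emph{bad}: }\ \omega'(K'J)>\eps|J|.
$$
If $r$ is small enough, the initial squares are flat with $x_I$ very near their centers, none of them is stopped, and $\omega(\Sigma)\le(1+\eta)|\Sigma|$. By induction using (b), every square that is reached and not stopped is flat and satisfies (\ref{EqClean}). All the cubes involved lie in $Q_0$ because $s$ is small. By (a), every stopped square satisfies $\omega(J)\ge(1-\eta)|J|$.

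(3) Suppose that the stopped squares cover almost all of $\Sigma$. Call a stopped square $J$ \emph{dominant} if $NJ$ meets no larger stopped square. Starting from any stopped square and moving to larger ones, we reach a dominant square $J$ such that $NJ$ contains the starting square. By Vitali's lemma, there is a disjoint family of squares $NJ$, with $J$ dominant, of total area at least $|\Sigma|/25$. We bound this area in three parts.

The members not contained in $\Sigma$ have total area $O(Ns)|\Sigma|$. This is less than $|\Sigma|/100$ if $s$ is small.

The members with $J$ bad have total area $O(K'^2\eps^{-1}\omega'(V))$, by the weak-type maximal inequality. This is less than $|\Sigma|/100$ if $r$ is small, because $0$ is a density point of $F$.

Let $H$ be the union of the remaining members, for which $J$ is heavy. Since $N$ is odd and each $J$ is dominant, every stopped square is contained in $H$ or disjoint from it. Therefore
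$$
(1+\eta)|\Sigma|\ge\omega(\Sigma)\ge(1+\gamma)|H|+(1-\eta)(|\Sigma|-|H|).
$$
So $|H|\le2\eta|\Sigma|/\gamma<|\Sigma|/100$. The three bounds add up to less than $|\Sigma|/25$, a contradiction.

(4) Thus a set of points $p\in\Sigma$ of positive area is never stopped. For such $p$, the points $x_I$ with $I\ni p$ converge to a point $x(p)\in F$. We have $Px(p)=p$, and $\|x(p)-x_I\|\le Ll$ when $I\ni p$ has side $l$. By (c), $P$ is bi-Lipschitz on each sufficiently small piece of the closure $X\subset F$ of the set of these points. So $X$ is rectifiable. It has positive measure because $P(X)$ has positive area.
\end{proof}

We need two known results on tangent measures. First, for a Radon measure $\mu$ on $\R^3$ and $\mu$-a.e.\ $x$, every tangent measure of a tangent measure of $\mu$ at $x$, taken at any point of its support, is again a tangent measure of $\mu$ at $x$; see \cite{P} or \cite[Theorem~14.16]{Mat2}. Second, we use the following theorem.

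\begin{theorem}[Bate {\cite[Theorem~1.2]{Ba1}}]\label{ThBate}
Let $E$ be an $\Hk^m$-measurable subset of a complete metric space with $\Hk^m(E)<\infty$. Suppose that for a.e.\ $x\in E$ the lower density of $E$ at $x$ is positive, and there is $K_x$ such that every tangent metric measure space of $\Hk^m|_E$ at $x$ is supported on a $K_x$-bi-Lipschitz image of $\R^m$. Then $E$ is rectifiable.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{ThMain}]
Rectifiable sets satisfy (\ref{EqDensity}) by \cite{Ki}. Conversely, (\ref{EqDensity}) passes to measurable subsets. So it is enough to derive a contradiction when $E$ is purely unrectifiable, satisfies (\ref{EqDensity}), and has positive measure.

Almost every $x\in E$ is a density point of one of the sets $F$. By Lemma~\ref{LemBlow}, every sequence $\mu_{x,r_k}$ with $r_k\to0$ has a subsequence converging to an extremal measure. All tangent measures at $x$ are multiples of such limits. By Proposition~\ref{PropStop}, no limit equals $\nu_V$ with $V$ hexagonal. Since tangents of tangents are tangents, for a.e.\ $x$ no limit has a hexagonal tangent plane. By Theorem~\ref{ThDichotomy}, the support of every limit is isometric to $\ell_\infty^2$. Every tangent metric measure space at $x$ is isomorphic, up to normalization, to one of these limits. Theorem~\ref{ThBate} now shows that $E$ is rectifiable, a contradiction.
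\end{proof}

\section{Examples and open questions}\label{SecExamples}

The following examples illustrate the two features of the cube that shaped the proof.

\begin{example}
Let $h:\ell_\infty^2\to\R$ be $1$-Lipschitz, and let $\nu$ be the lift of $\Lk^2$ to the graph of $h$. A cube meets the graph over a subset of a square of the same side, and over the whole square if it is centered on the graph. So $\nu$ is extremal. Thus the isometric copy of $\ell_\infty^2$ in Theorem~\ref{ThDichotomy} need not be a plane.
\end{example}

\begin{example}
The cylinder $\{|q_1|+|q_3|=1\}$ is locally a $1$-Lipschitz graph over a coordinate plane. Its Hausdorff measure therefore satisfies Definition~\ref{DefExtremal} for all sufficiently small $r$. It gives positive mass to diagonal planes, and on each face the vertical index changes from one edge to the other. So Proposition~\ref{PropDiag} cannot be obtained from small cubes alone.
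\end{example}

\subsection{Open questions}

1. Does Theorem~\ref{ThMain} hold for $m$-dimensional sets in $\ell_\infty^n$ for all $m$ and $n$? This would cover every polytope norm. Lemma~\ref{LemBalance} holds in all dimensions, but Sections~\ref{SecCharts}--\ref{SecHex} use the short list of plane sections of the three-dimensional cube.

\smallskip

2. Must an extremal measure with a hexagonal tangent plane be supported on a plane? Together with Theorem~\ref{ThDichotomy}, a positive answer would show that the support of every extremal measure is isometric to a normed plane.

\smallskip

3. Is a Radon measure on $\ell_\infty^3$ rectifiable if its centered two-dimensional density exists and is positive and finite almost everywhere? Its blow-ups need not satisfy the upper bound in Definition~\ref{DefExtremal} a priori, so our method does not apply.

\end{document}
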